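\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Fa}{\mathcal{F}}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
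\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title{Triangles in symmetric spaces and primitive stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reflections in three points of a symmetric space of non-compact type define a representation of the free group of rank two. In the hyperbolic plane these representations form a domain of discontinuity for the outer automorphism group, by a theorem of Goldman. We extend this theorem to every symmetric space of non-compact type: the representation is primitive stable, and lies in a domain of discontinuity, unless the three points are collinear. We then prove that for almost every triangle it is primitive stable with respect to all simple roots.
\end{abstract}

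\tableofcontents

\section{Introduction}

Let $X$ be a symmetric space of non-compact type, let $G$ be the identity component of its isometry group, and let $\F_2$ be the free group on $a$ and $b$. The group $\Out(\F_2)$ acts on the conjugacy classes of representations $\F_2\to G$. A basic problem is to find where this action is properly discontinuous.

For the hyperbolic plane, Goldman \cite{Gol} proved proper discontinuity on the pairs of translations whose axes cross. Such pairs need not generate discrete groups. Lupi \cite{Lup} showed that they are nevertheless \emph{primitive stable} in the sense of Minsky \cite{Min}. In hyperbolic $3$-space, primitive stability is equivalent to the trace conditions of Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ}. This is due to Lee and Xu \cite{LX} and to Series \cite{Ser}, and Schlich \cite{Sch} proved a version for Gromov hyperbolic spaces. In higher rank there is a notion of primitive stability for each simple root \cite{GGKW,KK}, and the strongest notion, \emph{Borel} primitive stability, asks for all of them. It has been established under hypotheses of convexity or positivity by Kim and Kim \cite{KK} and by Kim, Tan and Zhang \cite{KTZ}. See \cite{CMS} for a recent survey.

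Goldman's family makes sense in every $X$. Write $s_x$ for the point reflection at $x\in X$. To a \emph{triangle} $\Delta=(p,q,r)\in X^3$ we attach the representation
\[
\rho_\Delta(a)=s_ps_q,\qquad \rho_\Delta(b)=s_qs_r .
\]
This is a pair of transvections along two geodesics through $q$. We ask how much of the planar picture survives. The planar proofs use the hyperbolic cone surface obtained by gluing copies of $\Delta$, and in general $\Delta$ does not lie in a totally geodesic plane. Our first theorem shows that the conclusion holds all the same.

\begin{introthm}\label{I}
The representation $\rho_\Delta$ is primitive stable if and only if $p,q,r$ do not lie on one geodesic. All such representations belong to an open subset of $\Hom(\F_2,G)$, invariant under $\Aut(\F_2)$ and under conjugation, on whose conjugacy classes $\Out(\F_2)$ acts properly discontinuously.
\end{introthm}

Borel primitive stability is more delicate. It can fail along any one of uncountably many slopes, and it does fail for every triangle contained in a flat. Our main result is that failure is exceptional.

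\begin{introthm}\label{II}
The triangles $\Delta$ for which $\rho_\Delta$ is Borel primitive stable form an open subset of $X^3$ of full measure.
\end{introthm}

\begin{remark}
(a) For $G=\mathsf{PSL}(d,\R)$, Theorem~\ref{II} has the following consequence. For almost every pair $A,B$ of positive definite symmetric matrices there are $c,C>0$ such that the singular values of the product $W$ of $A$ and $B$ along any factor of length $n$ of any Sturmian word satisfy
\[
\sigma_i(W)/\sigma_{i+1}(W)\ge e^{cn-C}\qquad(1\le i<d).
\]
In particular the Lyapunov spectrum is simple for \emph{every} slope. This is an analogue of the non-crossing rule of von Neumann and Wigner \cite{vNW} for pencils of symmetric matrices.

\noindent(b) Theorem~\ref{II} includes arbitrarily small triangles. So in every $G$ the trivial representation is a limit of Borel primitive stable representations with non-discrete image. See Remark~\ref{rem:small}.

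\noindent(c) We have not seen either theorem stated as a conjecture. Both concern triangles and their small deformations only, and we do not classify the primitive stable representations in higher rank.
\end{remark}

Here is an outline of the proofs. Nielsen moves take triangles to triangles. Hence the Jordan projections of primitive elements obey triangle inequalities, and they extend to a convex function $\Lambda$ on $\R^2$ with values in the Weyl chamber. For hyperbolic tori this is the norm of McShane and Rivin \cite{MR}. Convexity forces the two members of a basis far out in the Farey tree to be almost aligned. We then control all positive words in such a basis at once, as Lee and Xu \cite{LX} do in hyperbolic $3$-space. This gives Theorem~\ref{I}.

For Theorem~\ref{II} we must keep $\Lambda$ off the walls of the chamber. To a slope and a wall we attach the trace of a holonomy in the corresponding Levi block. Holonomies of this kind were used by Bonatti and Viana \cite{BV} to separate Lyapunov exponents. Ours is analytic and non-constant in the triangle, and it takes one prescribed value whenever $\Lambda$ meets the wall at that slope. Up to an error $2^{-j}$, only polynomially many such functions occur as the slope varies. A covering argument in the manner of Birman and Series \cite{BS} then disposes of all slopes together.

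Section~\ref{sec:2} collects facts on primitive words. Section~\ref{sec:3} constructs $\Lambda$. Theorems~\ref{I} and \ref{II} are proved in Sections~\ref{sec:4} and \ref{sec:5}.

\section{Primitive elements and Farey cones}\label{sec:2}

This section is purely combinatorial. Lemma~\ref{lem:words} is needed only for Theorem~\ref{II}.

\subsection{Bases of $\F_2$}

Write $|w|$ for the length of a reduced word $w$, and $[w]\in\Z^2$ for its abelianization. An element is \emph{primitive} if it belongs to a basis. We use three results of Nielsen \cite{Nie}.
\begin{itemize}
\item[(N1)] Abelianization identifies the conjugacy classes of primitive elements and of bases of $\F_2$ with the primitive vectors and the bases of $\Z^2$. Thus $\Out(\F_2)\cong\mathsf{GL}(2,\Z)$.
\item[(N2)] Every basis is obtained from $(a,b)$ by the moves $(x,y)\mapsto(y,x)$, $(x^{-1},y)$, $(x,xy)$.
\item[(N3)] The commutator of any basis is conjugate to that of $(a,b)$ or to its inverse.
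\end{itemize}

\subsection{Farey cones and Christoffel bases}

Let $\Fa_0$ be the decomposition of $\R^2$ into its four closed quadrants. Obtain $\Fa_{n+1}$ from $\Fa_n$ by cutting each cone, with generators $v$ and $v'$, along $v+v'$. We call the resulting cones \emph{Farey cones}. Every primitive vector eventually appears as a generator.

Each Farey cone has a \emph{Christoffel basis} $(x,y)$ with $[x]=v$ and $[y]=v'$. The quadrants have the bases $(a^{\pm1},b^{\pm1})$, and the two halves of a cone with basis $(x,y)$ have the bases $(x,xy)$ and $(xy,y)$. No cancellation occurs in a positive word in $x$ and $y$. By (N1), a cyclically reduced primitive word $w$ with $[w]$ in the cone is a cyclic permutation of such a positive word.

An \emph{approach} to a vector $v_0\ne0$ is a nested sequence of cones $C_n\in\Fa_n$ containing $v_0$. We write $v_n,v_n'$ for the generators of $C_n$, and $(x_n,y_n)$ for its Christoffel basis.

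If $v_0$ has rational slope, we normalize it to be primitive. It has two approaches, one from each side. For large $n$ the generators are $v_0$ and $w+nv_0$, with $w\in\Z^2$ fixed.

If $v_0$ has irrational slope, the approach is unique. The coordinates of $v_0$ in the basis $(v_n,v_n')$ undergo the subtractive Euclidean algorithm, so they tend to zero. These coordinates are $|\det(v_n',v_0)|$ and $|\det(v_n,v_0)|$. Hence
\begin{equation}\label{eq:approach}
v_n=c_nv_0+o(1),\qquad v_n'=c_n'v_0+o(1),\qquad c_n,c_n'\to+\infty .
\end{equation}

\begin{lemma}\label{lem:words}
Let $v_0$ lie in the first quadrant and have irrational slope. There is an infinite word $u\in\{a,b\}^{\mathbb N}$, the \emph{characteristic word} of $v_0$, with the following properties.
\begin{itemize}
\item[(a)] For large $n$ we have $x_n=a\pi_nb$ and $y_n=a\pi_n'b$, where $\pi_n$ and $\pi_n'$ are palindromic prefixes of $u$. Moreover
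\[
x_ny_n=(a\pi_n')\,ab\,(\pi_nb),\qquad y_nx_n=(a\pi_n')\,ba\,(\pi_nb).
\]
\item[(b)] For infinitely many $n$ we have $1/2\le|x_n|/|y_n|\le2$.
\item[(c)] As $v_0$ varies, at most $(2j+3)^2$ words occur as the prefix of length $j$ of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
It is classical that $x_ny_n=az_nb$ with $z_n$ a palindrome \cite[Part I, Chapter 4]{BLRS}. The next product is $x_nx_ny_n$ or $x_ny_ny_n$, so $z_{n+1}$ ends or begins with $z_n$. Being a palindrome, it does both. Let $u=\lim z_n$.

For large $n$, each of $x_n$ and $y_n$ is one of the earlier products. Reversing $z_n=\pi_n\,ba\,\pi_n'$ gives $z_n=\pi_n'\,ab\,\pi_n$. This proves (a).

The inequality in (b) holds after any two consecutive steps of different kinds. This happens infinitely often because the slope is irrational.

For (c), take the first product $x_ny_n$ of length at least $j+2$. It has length at most $2j+2$, it is determined by its abelianization, and it determines the first $j$ letters of $u$.
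\end{proof}

\section{Triangles and their length functions}\label{sec:3}

We describe triangles in terms of $G$, construct the function $\Lambda$, and determine when it vanishes.

\subsection{Cartan and Jordan projections}

Fix $o\in X$ with stabilizer $K$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition, with involution $\vartheta$. Give $\fg$ its usual $K$-invariant inner product. We identify $G$ with $\Ad(G)$. It is closed under transposition, and
\[
P=\exp\fp=\{gg^T\mid g\in G\}
\]
consists of positive definite symmetric operators.

Let $\fa\subset\fp$ be a Cartan subspace, with closed Weyl chamber $\fa^+$ and set of simple roots $\Pi$. Let $\kappa,\lambda:G\to\fa^+$ be the Cartan and Jordan projections. We use the following standard facts; see \cite[Chapters 6 and 8]{BQ}. We have $|\kappa(g)|=d(o,go)$ and
\[
\lambda(g)=\lim_{n\to\infty}\kappa(g^n)/n,\qquad \kappa(gg^T)=2\kappa(g),\qquad |\kappa(hgh')-\kappa(g)|\le|\kappa(h)|+|\kappa(h')|.
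\]
Also $\kappa=\lambda$ on $P$. For each $\alpha\in\Pi$ there is a representation $\tau_\alpha$ of $G$ on a Euclidean space, commuting with transposition, whose two largest singular values satisfy
\[
\log\sigma_1(\tau_\alpha g)=\omega_\alpha(\kappa(g)),\qquad \log\frac{\sigma_1}{\sigma_2}(\tau_\alpha g)=\alpha(\kappa(g)).
\]
Here $\omega_\alpha$ is a positive multiple of the fundamental weight. The $\omega_\alpha$ form a basis of $\fa^*$ and are non-negative on $\fa^+$. Write $Z\le Z'$ if $\omega_\alpha(Z)\le\omega_\alpha(Z')$ for every $\alpha$. Then $\lambda(g)\le\kappa(g)$ and $\kappa(gh)\le\kappa(g)+\kappa(h)$.

\begin{definition}
A representation $\rho:\F_2\to G$ is \emph{primitive stable} if there are $c,C>0$ such that
\[
|\kappa(\rho(z))|\ge c|z|-C
\]
for every subword $z$ of every power of a cyclically reduced primitive word. It is \emph{$\alpha$-primitive stable} if the same holds with $\alpha(\kappa(\rho(z)))$ on the left. It is \emph{Borel primitive stable} if it is $\alpha$-primitive stable for every $\alpha\in\Pi$.
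\end{definition}

\subsection{Nielsen moves on triangles}

These properties are invariant under conjugation, so we may take $q=o$. If $p=e^{Z_1/2}o$ and $r=e^{-Z_2/2}o$ with $Z_1,Z_2\in\fp$, then $\rho_\Delta(a)=e^{Z_1}$ and $\rho_\Delta(b)=e^{Z_2}$. Thus triangles with $q=o$ are identified with
\[
\T=P\times P\subset\Hom(\F_2,G).
\]
The three points lie on one geodesic exactly when $Z_1$ and $Z_2$ are linearly dependent. We then call the pair \emph{collinear}.

\begin{lemma}\label{lem:nielsen}
For every basis $f=(x,y)$ there is a diffeomorphism $\Phi_f$ of $\T$ such that $\Phi_f(\rho)$ is conjugate in $G$ to $(\rho(x),\rho(y))$ for all $\rho\in\T$.
\end{lemma}

\begin{proof}
By (N2) it suffices to realize the three moves. They are realized, up to conjugation, by the diffeomorphisms sending $(A,B)$ to $(B,A)$, to $(A^{-1},B)$ and to $(A,A^{1/2}BA^{1/2})$.
\end{proof}

For matrices, the positivity of the spectrum of primitive words is also a case of an observation of Johnson and Hillar \cite{JH} on products of two palindromes.

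\subsection{The length function}

\begin{proposition}\label{prop:norm}
For each $\rho\in\T$ there is a unique continuous, positively homogeneous map $\Lambda=\Lambda_\rho:\R^2\to\fa^+$ such that $\Lambda([w])=\lambda(\rho(w))$ for all primitive $w$. Each $\omega_\alpha\circ\Lambda$ is convex. In particular $\Lambda$ is Lipschitz.
\end{proposition}

\begin{proof}
By (N1) the formula defines $\Lambda$ on primitive vectors. We claim that for every basis $(v,w)$ of $\Z^2$ and every integer $j\ge0$,
\begin{equation}\label{eq:triangle}
\Lambda(v+w)\le\Lambda(v)+\Lambda(w),\qquad j\Lambda(v)\le\Lambda(jv+w)+\Lambda(-w).
\end{equation}
By Lemma~\ref{lem:nielsen} we may assume that $v$ and $w$ are represented by $A,B\in P$. The first inequality is $\lambda(AB)\le\kappa(A)+\kappa(B)$. For the second, put $g=A^{j/2}B^{1/2}$. Then $gg^T\in P$ is conjugate to $A^jB$, so $2\kappa(g)=\Lambda(jv+w)$. Now apply subadditivity to $A^{j/2}=gB^{-1/2}$.

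Let $\Lambda_n$ be the map that is linear on each cone of $\Fa_n$ and agrees with $\Lambda$ on the generators. If $v_-,v,v_+$ are consecutive generators, then $v_-+v_+=jv$ for some integer $j\ge0$. The second inequality in \eqref{eq:triangle}, with $w=-v_-$, says that $\omega_\alpha\circ\Lambda_n$ is convex across the ray through $v$. So this function is convex on $\R^2$.

The first inequality gives $0\le\Lambda_{n+1}\le\Lambda_n$. Hence $\Lambda_n$ converges, and the limit has the stated properties. Uniqueness follows from the density of rational directions.
\end{proof}

Along an approach to a vector $v_0$ of irrational slope, \eqref{eq:approach} and the Lipschitz property give
\begin{equation}\label{eq:irr}
\begin{gathered}
\Lambda(v_n)=c_n\Lambda(v_0)+o(1),\qquad \Lambda(v_n')=c_n'\Lambda(v_0)+o(1),\\
\Lambda(v_n+v_n')=(c_n+c_n')\Lambda(v_0)+o(1).
\end{gathered}
\end{equation}
For rational slope, \eqref{eq:triangle} shows that $\Lambda(w+nv_0)-n\Lambda(v_0)$ is non-increasing and bounded below, so it converges. Therefore, along every approach,
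\begin{equation}\label{eq:defect}
\Lambda(v_n)+\Lambda(v_n')-\Lambda(v_n+v_n')\longrightarrow0 .
\end{equation}
Moreover, if $\alpha(\Lambda(v_0))>0$, then $\alpha(\Lambda(v_n))$ and $\alpha(\Lambda(v_n'))$ are eventually bounded below by a positive constant.

\begin{lemma}\label{lem:definite}
The map $\Lambda_\rho$ vanishes at some non-zero vector if and only if $\rho$ is collinear.
\end{lemma}

\begin{proof}
If $\rho(a)=e^{Z_1}$ and $\rho(b)=e^{Z_2}$ commute, then so do $Z_1$ and $Z_2$, and $|\Lambda(s,t)|=|sZ_1+tZ_2|$. The lemma holds in this case. Collinear pairs commute, so it remains to show that $\Lambda(v_0)=0$ forces the image of $\rho$ to be abelian.

If $v_0$ has rational slope, Lemma~\ref{lem:nielsen} shows that $\rho$ kills a primitive element. The image is then cyclic.

Otherwise put $(A_n,B_n)=\Phi_{(x_n,y_n)}(\rho)$. By \eqref{eq:irr} this pair tends to $(1,1)$. By (N3) the eigenvalues of its commutator are independent of $n$ up to inversion, so they all equal $1$. The commutator is $1+S_nM_n$, where $S_n=A_nB_n-B_nA_n$ is skew-symmetric and $M_n=(B_nA_n)^{-1}\to1$. In the Hilbert--Schmidt norm,
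\[
0=\tr(S_nM_nS_nM_n)=-(1+o(1))\|S_n\|^2 .
\]
Thus $S_n=0$ for large $n$, and the image is abelian.
\end{proof}

\section{Triangles are primitive stable}\label{sec:4}

We first convert \eqref{eq:defect} into a statement about eigenlines. From it we derive an estimate for positive words, and Theorem~\ref{I} follows by compactness.

\subsection{An alignment lemma}

\begin{lemma}\label{lem:align}
Let $A_n,B_n$ be positive definite symmetric operators, each with $\sigma_2/\sigma_1\le e^{-\gamma}$ for a fixed $\gamma>0$. Suppose that the spectral radius of $A_nB_n$, divided by $\sigma_1(A_n)\sigma_1(B_n)$, tends to $1$. Then the angle between the top eigenlines of $A_n$ and $B_n$ tends to $0$.
\end{lemma}

\begin{proof}
Normalize both norms to be $1$. The spectral radius is $\|A_n^{1/2}B_n^{1/2}\|^2$, so there are unit vectors $\xi_n$ with $|A_n^{1/2}B_n^{1/2}\xi_n|\to1$. Then $|B_n^{1/2}\xi_n|\to1$. By the gap, $\xi_n$ and $B_n^{1/2}\xi_n$ approach the top eigenline of $B_n$. For the same reason $B_n^{1/2}\xi_n$ approaches the top eigenline of $A_n$.
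\end{proof}

\subsection{Positive words in a narrow cone}

\begin{proposition}\label{prop:cone}
Let $\rho\in\T$ and suppose that $\alpha(\Lambda(v_0))>0$. Fix an approach to $v_0$. For each large $n$ there are $c,C>0$ and a neighborhood of $\rho$ in $\Hom(\F_2,G)$ such that
\[
\alpha(\kappa(\rho'(z)))\ge c|z|-C
\]
for every $\rho'$ in this neighborhood and every subword $z$ of a positive word in $x_n$ and $y_n$.
\end{proposition}

\begin{proof}
Write $\Phi_{(x_n,y_n)}(\rho)=h(\rho(x_n),\rho(y_n))h^{-1}$, and let $(A_n,B_n)$ be the image of this pair under $\tau_\alpha$. By \eqref{eq:defect} and the sentence after it, Lemma~\ref{lem:align} applies for some $\gamma>0$.

Choose $\beta\in(0,\pi/8)$ with $e^\gamma\cos^2(2\beta)>1$. Let $\mathcal C$ be the set of non-zero vectors at angle at most $\beta$ from the top eigenline of $A_n$. Each of $A_n$ and $B_n$ multiplies the tangent of the angle to its own top eigenline by at most $e^{-\gamma}$. So for large $n$, both choices of $M\in\{A_n,B_n\}$ map $\mathcal C$ into its interior, and $|M\xi|\ge\cos(2\beta)\sigma_1(M)|\xi|$ on $\mathcal C$. Hence for some $c_0>0$,
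\[
|M\xi|^2>e^{c_0}\,\|\wedge^2M\|\,|\xi|^2\qquad(\xi\in\mathcal C).
\]
Fix $n$ and $h$. This inequality and the invariance of $\mathcal C$ persist when $\rho$ is replaced by a nearby $\rho'$. A product $W$ of $j$ of the perturbed operators then satisfies
\[
\sigma_1(W)^2\ge e^{c_0j}\|\wedge^2W\|=e^{c_0j}\sigma_1(W)\sigma_2(W).
\]
Thus $\alpha(\kappa(h\rho'(w)h^{-1}))\ge c_0j$ for every positive word $w$ of length $j$ in $x_n$ and $y_n$. A subword $z$ differs from such a word by a prefix and a suffix of bounded length. These, and the conjugation by $h$, change $\kappa$ by a bounded amount.
\end{proof}

The cone chosen for an irrational direction contains it in its interior. The two cones chosen for a rational direction together form a neighborhood of it. So if Proposition~\ref{prop:cone} applies at every $v_0\neq0$, then finitely many of the chosen cones cover $\R^2$. This gives the following criterion.

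\begin{theorem}\label{thm:criterion}
For $\rho\in\T$ and $\alpha\in\Pi$ the following are equivalent.
\begin{itemize}
\item[(a)] The representation $\rho$ is $\alpha$-primitive stable.
\item[(b)] The infimum of $\alpha(\lambda(\rho(w)))$ over all primitive $w$ is positive.
\item[(c)] We have $\alpha(\Lambda(v))>0$ for all $v\ne0$.
\end{itemize}
If they hold, then every representation near $\rho$ is $\alpha$-primitive stable.
\end{theorem}

\begin{proof}
Applying (a) to the powers of a cyclically reduced primitive word $w$ gives $\alpha(\lambda(\rho(w)))\ge c|w|$, hence (b). Statement (b) gives (c) directly at rational slopes, and by \eqref{eq:irr} at irrational ones. Under (c), the finite cover just described gives (a) on a neighborhood of $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{I}}

Suppose that $\rho\in\T$ is not collinear. By Lemma~\ref{lem:definite}, for each $v_0\ne0$ some simple root is positive on $\Lambda(v_0)$. The finite cover argument applies, with a root that depends on the cone. It shows that all $\rho'$ near $\rho$ are primitive stable with the same constants. In particular, for some $c>0$,
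\begin{equation}\label{eq:displace}
|\lambda(\rho'(w))|\ge c\,\|[w]\|\qquad\text{for all primitive }w.
\end{equation}

Let $\mathcal D$ be the set of representations that have a neighborhood on which \eqref{eq:displace} holds with one constant $c$. It is open, and invariant under conjugation and under $\Aut(\F_2)$. Let $L\subset\mathcal D$ be compact. Suppose that $\rho'\in L$ and that $\rho'\circ\varphi$ is conjugate to an element of $L$. Then \eqref{eq:displace} bounds $[\varphi(a)]$ and $[\varphi(b)]$ in terms of $L$. By (N1) this leaves finitely many classes $\varphi\in\Out(\F_2)$. This is Minsky's argument for proper discontinuity \cite{Min}.

Finally, if $\rho$ is collinear, then Lemma~\ref{lem:definite} and \eqref{eq:irr} show that the infimum of $|\lambda(\rho(w))|$ over primitive $w$ is zero. So $\rho$ is not primitive stable. \qed

\section{Almost every triangle is Borel primitive stable}\label{sec:5}

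By Theorem~\ref{thm:criterion}, we must show that $\Lambda(v)$ is almost surely regular for all $v\ne0$. Until Section~\ref{sec:pf2} we fix a non-empty proper subset $\Theta\subset\Pi$. We say that $Z_0\in\fa^+$ has \emph{type} $\Theta$ if $\Theta$ is the set of simple roots that are positive on it. The sums of the positive, zero and negative eigenspaces of $\ad Z_0$ give an orthogonal decomposition
\[
\fg=\fn^+\oplus\fl\oplus\fn^-,
\]
which depends only on $\Theta$. Put $m=\dim\fl$. Block matrices refer to this decomposition, in this order. Until Section~\ref{sec:pf2}, the letter $C$ and the constants implied by $O(\cdot)$ depend only on $\fg$.

\subsection{Products of adapted matrices}

Suppose that $g\in\mathsf{GL}(\fg\otimes\C)$ factors as $g=L(g)D(g)U(g)$, where $L$ and $U$ are block lower and upper unipotent and $D=\mathrm{diag}(D_1,D_2,D_3)$. The factors are unique and depend holomorphically on $g$. We call $g$ \emph{$\eta$-adapted} if the operators
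\[
L-1,\qquad U-1,\qquad D_1^{-1},\qquad D_2-1,\qquad D_3
\]
all have norm less than $\eta$. This is an open condition.

If $U(g)L(h)$ is near the identity, factor it as $L'MU'$, and write $M=M(g,h)$ for its block diagonal factor. Direct multiplication gives
\begin{equation}\label{eq:product}
\begin{gathered}
D(gh)=D(g)\,M(g,h)\,D(h),\\
L(gh)=L(g)\cdot D(g)L'D(g)^{-1},\qquad U(gh)=D(h)^{-1}U'D(h)\cdot U(h).
\end{gathered}
\end{equation}
The two conjugations multiply the norm of each off-diagonal block by at most one of the numbers $\|D_2\|\|D_1^{-1}\|$, $\|D_3\|\|D_2^{-1}\|$, $\|D_3\|\|D_1^{-1}\|$.

Order the eigenvalues of $g$ by decreasing modulus. Let $s(g)$ be the sum of the $m$ eigenvalues that follow the first $\dim\fn^+$. We use $s(g)$ only when these are separated in modulus from the others. It is invariant under conjugation.

\begin{lemma}\label{lem:products}
Let $\eta$ be small, and let $g$ be a product of $n\ge1$ matrices that are $\eta$-adapted.
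\begin{itemize}
\item[(a)] The factors $L(g)$ and $U(g)$ are within $2\eta$ of the identity. The blocks $D_1(g)^{-1}$ and $D_3(g)$ have norm at most $(2\eta)^n$. The block $D_2(g)$ is a product of $2n-1$ matrices, each within $C\eta$ of the identity.
\item[(b)] If $h$ is another such product, then $\|L(gh)-L(g)\|$ and $\|U(hg)-U(g)\|$ are at most $(3\eta)^n$.
\item[(c)] We have $s(g)=\lim_{i\to\infty}\tr\big(D_2(g)M_2(g,g^i)\big)$, where $M_2$ is the middle block of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) by induction on $n$. For any splitting of $g$ into two shorter products, the matrices $L',M,U'$ in \eqref{eq:product} are within $C\eta$ of the identity. This gives the statements about $D$. Splitting off the first factor gives $\|L(g)-1\|\le\eta+C\eta^2$. Splitting off the last factor gives the same bound for $U(g)$.

By (a), each of the three numbers listed after \eqref{eq:product} is at most $(3\eta)^n$ for $D=D(g)$. This proves (b).

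By (b), the sequence $L(g^i)$ converges to some $L_\infty$. Write $U(g)L(g^i)=L_i'M(g,g^i)U_i'$. Then
\[
g\,L(g^i)=L(g^{i+1})\,D(g)\,M(g,g^i)\,U_i'.
\]
In the limit, $L_\infty^{-1}gL_\infty$ is block upper triangular with diagonal $D(g)\lim M(g,g^i)$. By (a) the spectra of its three blocks are separated in modulus, in decreasing order. This proves (c).
\end{proof}

\subsection{The holonomy function}

Let $\rho(a)$ and $\rho(b)$ be $\eta$-adapted complex matrices. For non-empty positive words $w,w'$ put
\[
\delta(w)=D_2(\rho(w)),\qquad \mu(w,w')=M_2(\rho(w),\rho(w')).
\]
We call $\mu(w,w')$ a \emph{junction matrix}. By \eqref{eq:product} and Lemma~\ref{lem:products},
\[
\delta(ww')=\delta(w)\,\mu(w,w')\,\delta(w'),\qquad \|\delta(w)^{\pm1}\|\le e^{C\eta|w|},\qquad \|\mu(w,w')-1\|\le C\eta .
\]
Furthermore, $\mu(w,w')$ is determined up to $O((3\eta)^j)$ by the last $j$ letters of $w$ and the first $j$ letters of $w'$.

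The expressions below are products of a bounded number of junction matrices, matrices $\delta(w)$ with $|w|=O(j)$, and their inverses. Changing the junction matrices by $O((3\eta)^j)$ changes such a product by $O((3\eta)^je^{C\eta j})$. We fix $\eta=\eta_1$ so small that all these errors are $O(2^{-j})$.

For positive words $w_-$ and $w_+$ define
\[
t(w_-,w_+)=\tr\big(\delta(w_-\,ba\,w_+)^{-1}\,\delta(w_-\,ab\,w_+)\big).
\]
For $u\in\{a,b\}^{\mathbb N}$, let $u_j$ be its prefix of length $j$, and let $\bar u_j$ be the reversal of $u_j$.

\begin{lemma}\label{lem:holonomy}
The limit $t(\rho;u)=\lim_j t(\bar u_j,u_j)$ exists and is holomorphic on the set of $\eta_1$-adapted pairs $\rho$. If $w_-$ ends with $\bar u_j$, if $w_+$ begins with $u_j$, and if $|w_\pm|\le4j$, then
\[
t(w_-,w_+)=t(\rho;u)+O(2^{-j}).
\]
In particular, $t(\rho;u)$ is determined up to $O(2^{-j})$ by $\rho$ and $u_j$.
\end{lemma}

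\begin{proof}
Write $w_-=z\bar u_j$ and $w_+=u_jz'$. Put $e=\bar u_j\,ab\,u_j$ and $e'=\bar u_j\,ba\,u_j$. We have
\[
\delta(zez')=\delta(z)\,\mu(z,ez')\,\delta(e)\,\mu(e,z')\,\delta(z'),
\]
and likewise for $e'$. Factors involving an empty word are omitted. The words $e$ and $e'$ share their first $j$ letters and their last $j$ letters. So the junction matrices in the two expressions agree up to $O((3\eta_1)^j)$. If they agreed exactly, $\delta(ze'z')^{-1}\delta(zez')$ would be conjugate to $\delta(e')^{-1}\delta(e)$. Therefore
\[
t(w_-,w_+)=t(\bar u_j,u_j)+O(2^{-j}).
\]
Taking $w_-=\bar u_{j+1}$ and $w_+=u_{j+1}$ shows that the holomorphic functions $t(\bar u_j,u_j)$ converge uniformly, at rate $O(2^{-j})$. The lemma follows.
\end{proof}

\subsection{Triangles whose length function meets a wall}

For small $\eta>0$ define
\begin{align*}
\ZZ_\eta&=\{Z\in\fp\cap\fl \mid \ad Z>\log(1/\eta)\text{ on }\fn^+,\ \|\ad Z|_\fl\|<\eta\},\\
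\U_\eta&=\{e^{\xi}e^Ze^{-\xi}\mid \xi\in\fk,\ |\xi|<\eta,\ Z\in\ZZ_\eta\}\subset P .
\end{align*}
For $Z\in\ZZ_\eta$, applying $\vartheta$ shows that $\ad Z<-\log(1/\eta)$ on $\fn^-$. By \eqref{eq:product}, the elements of $\U_\eta$ are therefore $C\eta$-adapted.

The set $\ZZ_\eta$ is convex, so $\U_\eta$ is connected. For $Z\in\ZZ_\eta$ the operator $\ad Z$ is invertible on $\fn^+\oplus\fn^-$, so $[\fk,Z]+(\fp\cap\fl)=\fp$. Hence $\U_\eta$ is open in $P$. We fix $\U=\U_{\eta_2}$, with $\eta_2$ so small that its elements are $\eta_1$-adapted.

\begin{lemma}\label{lem:adapted}
Let $\rho\in\T$. Suppose that $v_0$ has irrational slope and that $\Lambda(v_0)$ has type $\Theta$. For every small $\eta>0$ and all large $n$, the pair $\Phi_{(x_n,y_n)}(\rho)$ is conjugate under $K$ to a pair in $\U_\eta\times\U_\eta$.
\end{lemma}

\begin{proof}
After conjugation by an element of $K$, the pair is $(e^{\Lambda(v_n)},\,k_ne^{\Lambda(v_n')}k_n^{-1})$ with $k_n\in K$. By \eqref{eq:irr}, the vectors $\Lambda(v_n)$, $\Lambda(v_n')$ and $\Lambda(v_n+v_n')$ lie in $\ZZ_\eta$ for large $n$.

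Consider the exterior power of $\Ad$ of degree $\dim\fn^+$. For $Z\in\ZZ_\eta$, the top eigenline of $e^Z$ in this representation corresponds to $\fn^+$. The logarithm of the top eigenvalue is the linear function $\tr(\ad Z|_{\fn^+})$, and the gap is bounded below. So \eqref{eq:defect} and Lemma~\ref{lem:align} give $k_n\fn^+\to\fn^+$.

Since $K$ is compact, we can write $k_n=e^{\xi_n}k_n'$, where $\xi_n\in\fk$ tends to $0$ and $k_n'\in K$ preserves $\fn^+$. Then $k_n'$ also preserves $\fn^-=\vartheta\fn^+$ and the orthogonal complement $\fl$. Hence it preserves $\ZZ_\eta$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:vanish}
Let $\rho\in\U\times\U$. Suppose that $v_0$ lies in the first quadrant, has irrational slope, and that $\Lambda(v_0)$ has type $\Theta$. If $u$ is the characteristic word of $v_0$, then $t(\rho;u)=m$.
\end{proposition}

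\begin{proof}
Let $n\to\infty$ through the values in Lemma~\ref{lem:words}(b). Write $x=x_n$, $y=y_n$ and $j=\min(|\pi_n|,|\pi_n'|)$. Then $j\to\infty$, and both words have length at most $2j+4$. By Lemma~\ref{lem:words}(a), they share their first $j$ letters and their last $j$ letters. Consequently every junction matrix between positive words in $x$ and $y$ equals $\mu(x,x)+O((3\eta_1)^j)$. Put
\[
S=\delta(x)\mu(x,x),\qquad T=\delta(y)\mu(x,x).
\]
Lemma~\ref{lem:words}(a) and Lemma~\ref{lem:holonomy} give
\begin{equation}\label{eq:comm}
t(\rho;u)=\tr\big(\delta(yx)^{-1}\delta(xy)\big)+O(2^{-j})=\tr(S^{-1}T^{-1}ST)+O(2^{-j}).
\end{equation}
Let $w$ be any positive word of length at most $2m$ in two letters. Lemma~\ref{lem:products}(c) gives
\[
s\big(\rho(w(x,y))\big)=\tr\,w(S,T)+O(2^{-j}).
\]

We now compute the left side in another frame. By Lemma~\ref{lem:adapted}, the pair $(\rho(x),\rho(y))$ is conjugate to an $\varepsilon_n$-adapted pair, where $\varepsilon_n\to0$. Apply Lemma~\ref{lem:products}(a) and (c) to this pair. Since $s$ is invariant under conjugation, we obtain $s(\rho(w(x,y)))\to m$. Thus $\tr\,w(S,T)\to m$ for all these words $w$.

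In particular, the characteristic polynomials of $S$ and $T$ tend to $(z-1)^m$. By the Cayley--Hamilton theorem,
\[
S^{-1}=\sum_{i<m}b_iS^i,\qquad T^{-1}=\sum_{i<m}b_i'T^i ,
\]
where the coefficients converge and the sums $\sum b_i$ and $\sum b_i'$ tend to $1$. Therefore
\[
\tr(S^{-1}T^{-1}ST)=\sum_{i,i'<m}b_ib'_{i'}\,\tr(S^iT^{i'}ST)\longrightarrow m .
\]
Together with \eqref{eq:comm}, this proves the proposition.
\end{proof}

\begin{proposition}\label{prop:null}
The set of $\rho\in\U\times\U$ such that $t(\rho;u)=m$ for some characteristic word $u$ has measure zero.
\end{proposition}

\begin{proof}
We first show that $t(\,\cdot\,;u)-m$ does not vanish identically, for any $u\in\{a,b\}^{\mathbb N}$. Let $Z_0$ have type $\Theta$. Choose $\alpha\in\Pi\setminus\Theta$, a vector $Z_1\in\fa$ with $\alpha(Z_1)\ne0$, and a non-zero $E$ in the root space of $\alpha$. Put $Z_2=E-\vartheta E\in\fp\cap\fl$. The symmetric operators $R_i=\ad Z_i|_\fl$, for $i=1,2$, do not commute, because $[Z_1,[Z_1,Z_2]]=\alpha(Z_1)^2Z_2\ne0$.

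For large $N$ and small $\varepsilon$, the pair $\rho=(e^{NZ_0+\varepsilon Z_1},e^{NZ_0+\varepsilon Z_2})$ lies in $\U\times\U$. It is block diagonal, so all junction matrices are the identity and
\[
t(\rho;u)=\tr\big(e^{-\varepsilon R_1}e^{-\varepsilon R_2}e^{\varepsilon R_1}e^{\varepsilon R_2}\big)
=m+\tfrac12\varepsilon^4\,\tr\big([R_1,R_2]^2\big)+o(\varepsilon^4).
\]
This is less than $m$ for small $\varepsilon>0$, since $[R_1,R_2]$ is skew-symmetric and non-zero. Thus $t(\,\cdot\,;u)-m$ is a non-zero real analytic function on the connected manifold $\U\times\U$.

Fix $\rho_0\in\U\times\U$ and analytic coordinates near it. For each $u$, some directional derivative of $t(\,\cdot\,;u)-m$, of some order $i\ge0$, is non-zero at $\rho_0$. By Lemma~\ref{lem:holonomy} and the Cauchy estimates, this derivative is jointly continuous in $(\rho,u)$. So it is bounded away from zero near $(\rho_0,u)$.

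Recall that if $i\ge1$ and a real function satisfies $|f^{(i)}|\ge c$ on an interval, then $\{|f|\le\varepsilon\}$ has length at most $C_i(\varepsilon/c)^{1/i}$. We apply this on parallel lines and use the compactness of $\{a,b\}^{\mathbb N}$. This gives a ball $\mathcal B$ about $\rho_0$ and constants $C',\gamma>0$ such that
\[
\mathrm{vol}\{\rho\in\mathcal B\mid |t(\rho;u)-m|\le\varepsilon\}\le C'\varepsilon^\gamma\qquad\text{for all $u$ and all }\varepsilon>0 .
\]

For each prefix of length $j$ that occurs in a characteristic word, choose one infinite word with this prefix. By Lemma~\ref{lem:words}(c) we have chosen at most $(2j+3)^2$ words. If $t(\rho;u)=m$ for some characteristic word $u$, then Lemma~\ref{lem:holonomy} gives $|t(\rho;u')-m|\le C2^{-j}$ for one of the chosen words $u'$. So the part of our set in $\mathcal B$ has outer measure at most
\[
(2j+3)^2\,C'\,(C2^{-j})^\gamma .
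\]
This tends to zero as $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{II}}\label{sec:pf2}

Openness is part of Theorem~\ref{thm:criterion}. By homogeneity and Fubini's theorem, it remains to show that almost every $\rho\in\T$ is Borel primitive stable. If $\rho$ is not, then Theorem~\ref{thm:criterion} gives $v_0\ne0$ such that $\Lambda(v_0)$ lies on a wall. There are three cases.

If $\Lambda(v_0)=0$, then $\rho$ is collinear by Lemma~\ref{lem:definite}. Collinear pairs form a null set.

If $v_0$ has rational slope, then for some basis $f$ the first entry of $\Phi_f(\rho)$ is the exponential of a singular element of $\fp$. The singular elements form a null set, each $\Phi_f$ is a diffeomorphism, and there are countably many bases. So these $\rho$ also form a null set.

In the remaining case $v_0$ has irrational slope, and $\Lambda(v_0)$ has type $\Theta$ for some non-empty proper subset $\Theta\subset\Pi$. Let $\mathcal W_\Theta\subset\T$ be the set of pairs whose length function has type $\Theta$ at some vector of irrational slope in the first quadrant. By Propositions~\ref{prop:vanish} and \ref{prop:null}, the set $\mathcal W_\Theta\cap(\U\times\U)$ is null.

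The set $\mathcal W_\Theta$ is invariant under $K$, and the open set $K\cdot(\U\times\U)$ is a countable union of translates of $\U\times\U$. Hence
\[
\mathcal N_\Theta=\mathcal W_\Theta\cap K\cdot(\U\times\U)
\]
is null as well. The length function of $\Phi_{(x_n,y_n)}(\rho)$ is $(s,s')\mapsto\Lambda_\rho(sv_n+s'v_n')$, so this pair lies in $\mathcal W_\Theta$. By Lemma~\ref{lem:adapted} it lies in $\mathcal N_\Theta$ for large $n$. Thus $\rho$ belongs to one of the countably many null sets $\Phi_f^{-1}(\mathcal N_\Theta)$. \qed

\subsection{On flat triangles and small triangles}

\begin{remark}\label{rem:small}
Suppose that $\rho=(e^{Z_1},e^{Z_2})\in\T$ has abelian image, that is, the triangle lies in a flat. We may take $Z_1,Z_2\in\fa$. Then $\Lambda(s,t)$ is a Weyl translate of $sZ_1+tZ_2$, and any root vanishes on the latter for some $(s,t)\ne0$. So $\rho$ is not Borel primitive stable. If $X$ has rank at least two, such a triangle need not be collinear, and the domain of discontinuity in Theorem~\ref{I} contains abelian representations.

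Now let $\rho\in\T$ be close to the trivial representation and have discrete image. By the Zassenhaus lemma the image is nilpotent. Its Zariski closure is reductive, being closed under transposition. It is Zariski connected, being generated by elements with positive spectrum. So it is a torus, and the image is abelian. Therefore every sufficiently small triangle in the set of Theorem~\ref{II} has non-discrete image.
\end{remark}

Our argument shows that the exceptional set is null, but it does not describe its shape. Pencils of real symmetric matrices suggest codimension one, and Hermitian pencils suggest codimension two.

\begin{question}
For which $X$ is the set of Borel primitive stable triangles connected?
\end{question}

\end{document}
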